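\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\one}{\bm 1}

\begin{document}
\title{\bf Sharp bounds on two quantiles and the interquantile range of the treatment effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An experiment identifies the marginal distributions of the potential outcomes, but not the distribution of their difference. Makarov's bounds are sharp for a single quantile of the difference, yet the bounds for different quantiles cannot be combined freely. For arbitrary real-valued outcomes, we show that three explicit inequalities describe the joint identified set of any two quantiles. This solves Kolmogorov's problem on variables with given marginals at two points. As a consequence, we obtain the identified set of every interquantile range of the treatment effect, with or without covariates, and a confidence interval for it that is valid in finite samples.
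\end{abstract}

\section{Causal inference for the spread of treatment effects}\label{sec:intro}

Treatment effects usually vary across units, and the extent of this variation matters for policy (Heckman et al., 1997). Let $Y(1)$ and $Y(0)$ be real-valued potential outcomes with distribution functions $F_1$ and $F_0$, and let $\tau=Y(1)-Y(0)$ be the individual treatment effect. A \emph{coupling} is a joint distribution with these marginals. Under a given coupling, we call $c$ a \emph{$p$-quantile} of $\tau$ if
\[
\pr(\tau<c)\le p\le \pr(\tau\le c).
\]
If $a$ is an $\alpha$-quantile and $b$ is a $\beta$-quantile with $\alpha<\beta$, then $b-a$ is an interquantile range. The choice $(\alpha,\beta)=(1/4,3/4)$ gives the interquartile range, a measure of heterogeneity that needs no moment conditions.

Quantiles of $\tau$ depend on the coupling, which the data do not reveal. Answering a question of Kolmogorov, Makarov (1981) and R\"uschendorf (1982) found the sharp bounds on the distribution function of a sum at one point; see also Frank et al.\ (1987) and Zhang and Richardson (2024). Fan and Park (2010) developed the resulting bounds for one quantile of $\tau$, and Du and Li (2026) studied their design-based version. Firpo and Ridder (2019) showed that these pointwise bounds are not jointly sharp, and improved them at finitely many points and for functionals. Liu et al.\ (2025) gave the sharp \emph{upper} bound on an interquantile difference. To our knowledge, the exact joint region has had no explicit description even at two points, and the sharp \emph{lower} bound on the interquartile range has been unknown. The lower bound is the one that can demonstrate heterogeneity.

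Several special cases are understood. For ordinal outcomes, Lu et al.\ (2018) bounded $\pr(\tau>0)$ and $\pr(\tau\ge0)$ separately, and Lu et al.\ (2020) bounded $\pr(\tau>0)-\pr(\tau<0)$. Kim (2014) and C\^ot\'e and Wang (2026) bounded one tail probability under the restriction $\tau\ge0$. For two equal marginals on a compact interval, Chaudhary and Khandelwal (2026) characterized all possible laws of the sum by inequalities involving arbitrarily many thresholds.

Our target is the identified set
\[
\mathcal Q=\{(a,b): a\le b,\ \text{and under some coupling $a$ is an $\alpha$-quantile and $b$ is a $\beta$-quantile of $\tau$}\}.
\]
For fixed $(a,b)$, membership in $\mathcal Q$ is a linear feasibility problem over all couplings. Duality turns it into inequalities indexed by arbitrary pairs of functions (Kellerer, 1984). We replace these by three formulas in $F_1$ and $F_0$. Our results concern two quantiles, and we do not describe the joint set of three or more.

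Section \ref{sec:main} states the characterization and the bounds on the interquantile range. Section \ref{sec:inference} incorporates covariates and sampling error, and Section \ref{sec:examples} works out three examples. The supporting information contains the proofs.

\section{Main results: The identified set of two quantiles}\label{sec:main}

\subsection{Notation}

For real $c$, define
\[
A(c)=\sup_y\{F_1(y+c)-F_0(y)\},\qquad B(c)=\sup_z\{F_0(z)-F_1(z+c)\}.
\]
These are Makarov's bounds, the smallest possible values of $\pr(\tau<c)$ and $\pr(\tau>c)$. For $0<p<1$, the corresponding bounds on a $p$-quantile are
\[
q^L_p=\min\{c:B(c)\le 1-p\},\qquad q^U_p=\max\{c:A(c)\le p\}.
\]

Fix $a\le b$. A \emph{chain} is a finite sequence $y_1\le z_1\le y_2\le z_2\le\cdots\le y_k\le z_k$ with $k\ge0$, so that the intervals $(y_j,z_j]$ are disjoint. A chain is \emph{short} if $z_j-y_j\le b-a$ for every $j$. With empty sums equal to zero, let
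\begin{align}
T(a,b)&=\sup_{\text{chains}}\ \sum_{j=1}^k\{F_1(y_j+a)-F_0(y_j)+F_0(z_j)-F_1(z_j+b)\},\label{eq:T}\\
S_+(a,b;\alpha)&=\sup_{\text{short chains}}\ \sum_{j=1}^k\{F_1(z_j+a)-F_0(y_j)-\alpha\},\label{eq:Sp}\\
S_-(a,b;\beta)&=\sup_{\text{short chains}}\ \sum_{j=1}^k\{F_0(z_j)-F_1(y_j+b)-(1-\beta)\}.\label{eq:Sm}
\end{align}

Each quantity limits the probability that $\tau$ falls between $a$ and $b$. The $j$th term of \eqref{eq:T} equals
\[
\pr\{y_j<Y(0)\le z_j\}-\pr\{y_j+a<Y(1)\le z_j+b\}.
\]
A unit with $a\le\tau\le b$ that belongs to the first event also belongs to the second, so $T(a,b)\le\pr(\tau\notin[a,b])$. This is the form that the bound of Strassen (1965) takes on the line. In the other direction, the $j$th term of \eqref{eq:Sp} can be positive only through units with $Y(1)\le z_j+a$ and $Y(0)>y_j$. A unit with $\tau\ge b$ satisfies this for no $j$, and a unit with $\tau\ge a$ satisfies it for at most one $j$. Thus $S_+$, and likewise $S_-$, is a lower bound on the mass between the two quantiles.

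\subsection{Main theorems and their consequences}

The three restrictions above are the only ones.

\begin{theorem}\label{thm:main}
Let $F_1$ and $F_0$ be arbitrary, $a\le b$, and $0\le\alpha\le\beta\le1$. Then $(a,b)\in\mathcal Q$ if and only if
\begin{equation}\label{eq:main}
\max\{S_+(a,b;\alpha),\,S_-(a,b;\beta)\}\ \le\ \beta-\alpha\ \le\ 1-T(a,b).
\end{equation}
\end{theorem}

Necessity follows from inequalities between indicators. For sufficiency, we construct four couplings, one for each way of pushing the two tail probabilities up or down, and then use convexity.

\begin{remark}\label{rem:special}
Condition \eqref{eq:main} contains all four Makarov bounds. Repeating an empty interval in \eqref{eq:Sp} and \eqref{eq:Sm}, and then taking a single interval of length $b-a$, gives
\begin{equation}\label{eq:makarov}
A(a)\le\alpha,\qquad B(b)\le1-\beta,\qquad A(b)\le\beta,\qquad B(a)\le1-\alpha.
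\end{equation}
For $a=\alpha=0$, \eqref{eq:Sp} has the form of the bound of Kim (2014) under monotone response. For integer outcomes and $(a,b)=(-1/2,1/2)$, chains of two intervals give the bounds of Lu et al.\ (2020).
\end{remark}

Reading \eqref{eq:main} as a condition on $(\alpha,\beta)$ gives the identified set of the distribution function at two points.

\begin{corollary}\label{cor:cdf}
Fix $a<b$, and let $\mathcal P$ be the set of pairs $0\le\alpha\le\beta\le1$ satisfying \eqref{eq:main}. If $F_1$ or $F_0$ is continuous, then $\mathcal P$ is the closure of the set of possible values of $\{\pr(\tau\le a),\pr(\tau\le b)\}$. If both have finite support and neither $a$ nor $b$ is a possible value of $\tau$, then $\mathcal P$ is exactly that set.
\end{corollary}

For finite supports, the condition on $a$ and $b$ can always be met by increasing them slightly, which changes neither probability. We next turn to the interquantile range, for which $S_+$ and $S_-$ are needed only through \eqref{eq:makarov}.

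\begin{theorem}\label{thm:range}
For $0<\alpha<\beta<1$, the identified set $\{b-a:(a,b)\in\mathcal Q\}$ is the interval $[\rho_L,\rho_U]$, where
\begin{align}
\rho_L&=\min\{b-a:\ a\le b,\ A(a)\le\alpha,\ B(b)\le1-\beta,\ T(a,b)\le\alpha+1-\beta\},\label{eq:rhoL}\\
\rho_U&=q^U_\beta-q^L_\alpha.\label{eq:rhoU}
\end{align}
\end{theorem}

The upper endpoint agrees with Liu et al.\ (2025). Without the condition on $T$, the lower endpoint would be the subtraction bound $\max(0,q^L_\beta-q^U_\alpha)$. Section \ref{sec:ex2} shows that this can be zero when $\rho_L$ is positive. It is nevertheless sharp for some common models.

\begin{corollary}\label{cor:crossing}
Suppose that, for every $c$, the function $y\mapsto F_1(y+c)-F_0(y)$ consists of at most three monotone pieces. Then $\rho_L=\max(0,q^L_\beta-q^U_\alpha)$. This holds for any two normal marginals, because two distinct normal densities cross at most twice.
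\end{corollary}

\begin{remark}
Theorem \ref{thm:range} allows any choice of quantile when quantiles are not unique. If one always takes the smallest quantile, the bounds remain valid. For $\alpha'<\alpha$, the smallest $\alpha$-quantile is at least every $\alpha'$-quantile, so the infimum of the range then lies between $\rho_L(\alpha,\beta)$ and $\rho_L(\alpha',\beta)$. By monotonicity, it equals $\rho_L$ for all but countably many $\alpha$, given $\beta$. The same argument applies to $\rho_U$ with the roles of $\alpha$ and $\beta$ exchanged.
\end{remark}

\section{Covariates and statistical inference}\label{sec:inference}

\subsection{Sharp bounds with covariates}

Let $\bm X\in\mathbb R^d$ be pretreatment covariates. In a randomized experiment, or in an unconfounded study with overlap, the laws of $\{\bm X,Y(1)\}$ and $\{\bm X,Y(0)\}$ are identified. Write $A_{\bm x}$, $B_{\bm x}$ and $T_{\bm x}$ for the quantities computed from the conditional marginals given $\bm X=\bm x$. Write $\bar A$, $\bar B$ and $\bar T$ for their averages over $\bm X$, and let
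\[
\bar C(a,b)=E\big[\max\{0,\,A_{\bm X}(b)+B_{\bm X}(a)-1\}\big].
\]

\begin{theorem}\label{thm:cov}
Let $0<\alpha<\beta<1$. Given the laws of $\{\bm X,Y(1)\}$ and $\{\bm X,Y(0)\}$, the identified set of the interquantile range of $\tau$ in the whole population is $[\bar\rho_L,\bar\rho_U]$, where
\begin{align*}
\bar\rho_L&=\min\{b-a:\ a\le b,\ \bar A(a)\le\alpha,\ \bar B(b)\le1-\beta,\ \bar T(a,b)\le\alpha+1-\beta\},\\
\bar\rho_U&=\max\{b-a:\ a\le b,\ \bar A(b)\le\beta,\ \bar B(a)\le1-\alpha,\ \bar C(a,b)\le\beta-\alpha\}.
\end{align*}
\end{theorem}

The condition on $\bar C$ is redundant without covariates. With covariates it can bind, because the two tails may compete for the same stratum. Subtracting covariate-adjusted Makarov bounds therefore need not give either endpoint.

\subsection{Confidence intervals}

Suppose we observe independent samples of sizes $n_1$ and $n_0$ from $F_1$ and $F_0$, with empirical distribution functions $\widehat F_1$ and $\widehat F_0$. For a level $1-\delta$, put
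\[
\epsilon=\{\log(4/\delta)/(2n_1)\}^{1/2}+\{\log(4/\delta)/(2n_0)\}^{1/2}.
\]
Define $\widehat A$ and $\widehat B$ by plugging in $\widehat F_1$ and $\widehat F_0$ and subtracting $\epsilon$. Define $\widehat T$ by plugging them in and subtracting $2\epsilon$ from \emph{each} term of \eqref{eq:T}. Compute $\widehat\rho_L$ and $\widehat\rho_U$ from \eqref{eq:rhoL} and \eqref{eq:rhoU} with these functions, using infima and suprema.

\begin{proposition}\label{prop:ci}
For all marginals and sample sizes, $[\widehat\rho_L,\widehat\rho_U]$ contains $[\rho_L,\rho_U]$ with probability at least $1-\delta$. If $\delta\to0$ and $\epsilon\to0$, then $\widehat\rho_L\to\rho_L$ and $\widehat\rho_U\to\rho_U$ in probability.
\end{proposition}

\section{Examples}\label{sec:examples}

We take $(\alpha,\beta)=(1/4,3/4)$ throughout this section.

\subsection{Identical marginals}

Let both outcomes be uniform on $[0,1]$. Makarov's bounds give $-3/4\le a\le1/4$ and $-1/4\le b\le3/4$. For such $a\le b$, choose $c\in[a,b]$ with $|c|\le1/4$. A cyclic shift of $[0,1]$ has $\tau=c$ with probability at least $3/4$, so $T\le1/4$ does not bind.

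In \eqref{eq:Sp}, we may discard the nonpositive terms and truncate the remaining intervals to $[0,1-a]$. An interval of length $\lambda$ then contributes $\lambda+a-1/4$, and hence
\[
S_+=\sup_{k\ge0}\ \min\{k(b-1/4),\ 1-a-k(1/4-a)\}.
\]
Within Makarov's rectangle, $\mathcal Q$ therefore consists of the pairs $a\le b$ such that
\[
b\le\frac14+\frac1{2k}\quad\text{or}\quad a\le\frac14-\frac1{4(k-1)}\qquad(k=2,3,\ldots),
\]
and such that the same conditions hold for $(-b,-a)$. The set is not convex, and its boundary has infinitely many steps. For instance, a positive lower quartile forces the upper quartile to be at most $1/2$. The average of the two quartiles has sharp bounds $\pm3/8$, whereas Makarov's bounds give $\pm1/2$.

\subsection{A discrete and a continuous outcome}\label{sec:ex2}

Let $Y(0)$ be uniform on $[0,1]$, and let $Y(1)$ be uniform on the $J\ge2$ points $(2i-1)/(2J)$, $i=1,\ldots,J$. Then $A(0)=B(0)=1/(2J)\le1/4$, so the subtraction bound is zero. However, every coupling has $\pr(a\le\tau\le b)\le J(b-a)$, so $\rho_L\ge1/(2J)$. The rank-preserving coupling makes $\tau$ uniform on $[-1/(2J),1/(2J)]$, and hence $\rho_L=1/(2J)$. The condition on $T$ detects heterogeneity that the pointwise bounds miss.

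\subsection{Two strata}

Suppose both outcomes are zero in a stratum of probability $0.6$, and both are uniform on $[0,1]$ in the other stratum. The averaged Makarov bounds give $a\ge-3/8$ and $b\le3/8$, so subtraction bounds the interquartile range by $3/4$. But $\bar C(a,b)\ge0.6$ whenever $a<0<b$, while $\bar C(0,3/8)=0$. Theorem \ref{thm:cov} gives $\bar\rho_U=3/8$, half of the subtraction bound.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Chaudhary, P. and Khandelwal, K. (2026). Sums of two dependent uniform random variables: a characterization by joint tail bounds. arXiv:2610.24197.
\item C\^ot\'e, B. and Wang, R. (2026). Probability of worthwhile effect of monotone-response treatments. arXiv:2607.14414.
\item Du, J. and Li, X. (2026). Sharp design-based inference for quantiles of individual treatment effects. arXiv:2611.00607.
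\item Fan, Y. and Park, S. S. (2010). Sharp bounds on the distribution of treatment effects and their statistical inference. \emph{Econometric Theory}, 26:931--951.
\item Firpo, S. and Ridder, G. (2019). Partial identification of the treatment effect distribution and its functionals. \emph{J. Econometrics}, 213:210--234.
\item Frank, M. J., Nelsen, R. B., and Schweizer, B. (1987). Best-possible bounds for the distribution of a sum: a problem of Kolmogorov. \emph{Probab. Theory Related Fields}, 74:199--211.
\item Glover, F. (1967). Maximum matching in a convex bipartite graph. \emph{Naval Res. Logist. Quart.}, 14:313--316.
\item Heckman, J. J., Smith, J., and Clements, N. (1997). Making the most out of programme evaluations and social experiments. \emph{Rev. Econom. Stud.}, 64:487--535.
\item Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.
\item Kellerer, H. G. (1984). Duality theorems for marginal problems. \emph{Z. Wahrsch. Verw. Gebiete}, 67:399--432.
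\item Kim, J. H. (2014). Identifying the distribution of treatment effects under support restrictions. arXiv:1410.5885.
\item Liu, P., Liu, Y., and Teng, H. (2025). Extended convolution bounds on the Fr\'echet problem: robust risk aggregation and risk sharing. arXiv:2511.21929.
\item Lu, J., Ding, P., and Dasgupta, T. (2018). Treatment effects on ordinal outcomes: causal estimands and sharp bounds. \emph{J. Educ. Behav. Stat.}, 43:540--567.
\item Lu, J., Zhang, Y., and Ding, P. (2020). Sharp bounds on the relative treatment effect for ordinal outcomes. \emph{Biometrics}, 76:664--669.
\item Makarov, G. D. (1981). Estimates for the distribution function of a sum of two random variables when the marginal distributions are fixed. \emph{Theory Probab. Appl.}, 26:803--806.
\item Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.}, 18:1269--1283.
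\item R\"uschendorf, L. (1982). Random variables with maximum sums. \emph{Adv. Appl. Probab.}, 14:623--632.
\item Schrijver, A. (1986). \emph{Theory of Linear and Integer Programming}. Wiley.
\item Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Ann. Math. Statist.}, 36:423--439.
\item Zhang, Z. and Richardson, T. S. (2024). Bounds on the distribution of a sum of two random variables: revisiting a problem of Kolmogorov with application to individual treatment effects. arXiv:2405.08806.
\end{list}

\newpage
\setcounter{equation}{0}
\setcounter{section}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}

\begin{center}{\Large\bf Supporting Information}\end{center}

\section{Overview and notation}\label{sec:overview}

Section \ref{sec:lemmas} constructs the couplings, Section \ref{sec:proofmain} proves Theorem \ref{thm:main}, and Section \ref{sec:others} proves the remaining results.

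For fixed $a\le b$, put $w=b-a$, $\xi=Y(1)-a$ and $\eta=Y(0)$. Let $F$ and $G$ be the distribution functions of $\xi$ and $\eta$. Then $\tau<a$ means $\xi<\eta$, and $\tau>b$ means $\xi>\eta+w$. We abbreviate
\begin{align*}
A&=A(a)=\sup_y\{F(y)-G(y)\},\qquad B=B(b)=\sup_z\{G(z)-F(z+w)\},\\
T&=T(a,b)=\sup_{\text{chains}}\sum_j\{F(y_j)-G(y_j)+G(z_j)-F(z_j+w)\},\\
S(\ell)&=S_+(a,b;\ell)=\sup_{\text{short chains}}\sum_j\{F(z_j)-G(y_j)-\ell\}.
\end{align*}
Allowing the points of a chain to be $\pm\infty$ does not change $T$, because such chains are limits of finite ones. We use three elementary facts.

\emph{Limits.} If the marginals of a sequence of couplings converge weakly, a subsequence converges weakly to a coupling of the limits. Upper bounds on probabilities of open sets and lower bounds on probabilities of closed sets pass to the limit. In particular, if $c_n$ is a $p_n$-quantile under the $n$th coupling and $(c_n,p_n)\to(c,p)$, then $c$ is a $p$-quantile under the limit.

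\emph{Labels.} Let $\Pi$ be the set of pairs $(\ell,h)$ for which some coupling, possibly with extra randomization, admits a partition into events $L,M,H$ with $\pr(L)=\ell$, $\pr(H)=h$ and
\begin{equation}\label{eq:labels}
\tau\le a\ \text{on }L,\qquad a\le\tau\le b\ \text{on }M,\qquad \tau\ge b\ \text{on }H.
\end{equation}
For $\alpha\le\beta$, we have $(a,b)\in\mathcal Q$ if and only if $(\alpha,1-\beta)\in\Pi$. Indeed, \eqref{eq:labels} implies the quantile inequalities. Conversely, write $\tau$ as its quantile function evaluated at a uniform variable $U$, and take $L=\{U\le\alpha\}$ and $H=\{U>\beta\}$. The set $\Pi$ is convex by mixing, and closed by the preceding paragraph.

\emph{Symmetry.} Exchanging the arms replaces $(\tau,a,b,\alpha,\beta)$ by $(-\tau,-b,-a,1-\beta,1-\alpha)$. It exchanges $L$ with $H$, and $S_+$ with $S_-$.

\section{Lemmas and their proofs}\label{sec:lemmas}

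\subsection{Lemma \ref{le:shift}: shifted quantile couplings}

The first lemma uses the classical construction of Makarov (1981) and R\"uschendorf (1982).

\begin{lemma}\label{le:shift}
(a) If $F-G\le s$ everywhere, some coupling has $\pr(\xi<\eta)\le s$.

(b) Let $a,b$ be any reals, and let $\ell,h\ge0$ satisfy $\ell+h\le1$, $B(a)\le1-\ell$ and $A(b)\le1-h$. Then some coupling has disjoint events of probabilities $\ell$ and $h$ on which $\tau\le a$ and $\tau\ge b$, respectively.
\end{lemma}

\begin{proof}
Suppose $F-G\le s$ and $0<u<1-s$. At $x=F^{-1}(u+s)$ we have $G(x)\ge F(x)-s\ge u$, so
\begin{equation}\label{eq:quant}
G^{-1}(u)\le F^{-1}(u+s).
\end{equation}
For (a), take $\eta=G^{-1}(U)$ and $\xi=F^{-1}\{(U+s)\bmod1\}$ with $U$ uniform.

For (b), two applications of \eqref{eq:quant} give
\[
F_0^{-1}(u)+b\le F_1^{-1}(u+1-h)\quad(0<u<h),\qquad
F_1^{-1}(u)\le F_0^{-1}(u+1-\ell)+a\quad(0<u<\ell).
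\]
Set $Y(0)=F_0^{-1}(U)$ and $Y(1)=F_1^{-1}(V)$. Here $V=U+1-h$ if $U<h$, $V=U-1+\ell$ if $U>1-\ell$, and $V=U-h+\ell$ otherwise. Then $V$ is uniform, and the required events are $\{U>1-\ell\}$ and $\{U<h\}$.
\end{proof}

\subsection{Lemma \ref{le:disc}: reduction to finite supports}

Chains can be arbitrarily long, so we need an approximation whose errors do not accumulate.

\begin{lemma}\label{le:disc}
There are finitely supported $F_n$ and $G_n$ converging weakly to $F$ and $G$, and nonnegative numbers $e_n\to0$, such that the corresponding quantities satisfy
\[
A_n\le A,\qquad B_n\le B,\qquad T_n\le T,\qquad S_n(\ell+e_n)\le S(\ell)\quad(\ell\ge0).
\]
\end{lemma}

\begin{proof}
Let the grid spacing be $g=w/n$ if $w>0$ and $g=1/n$ if $w=0$, and put $R=n^2g$. Round $\xi$ and $\eta$ up to multiples of $g$ and truncate them to $[-R,R]$. The resulting distribution functions converge weakly to $F$ and $G$. They equal $F_n=F\circ\psi$ and $G_n=G\circ\psi$, where
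\[
\psi(x)=-\infty\ \ (x<-R),\qquad \psi(x)=g\lfloor x/g\rfloor\ \ (-R\le x<R),\qquad \psi(x)=\infty\ \ (x\ge R).
\]
The map $\psi$ is nondecreasing. Because $w$ is a multiple of $g$, we also have $\psi(z+w)\ge\psi(z)+w$, and so $F_n(z+w)\ge F\{\psi(z)+w\}$. Applying $\psi$ to the points in the definitions gives the first three inequalities.

Let $e_n=\max\{F(-R+w),\,1-G(R-w)\}$, and consider an interval $(y,z]$ of a short chain. If $y<-R$ or $z\ge R$, then $F_n(z)-G_n(y)\le e_n$, so its term in $S_n(\ell+e_n)$ is nonpositive and can be dropped. For the other intervals, $\psi(y)$ and $\psi(z)$ are finite and $\psi(z)-\psi(y)\le w$. Their images form a short chain, which gives the last inequality.
\end{proof}

\subsection{Lemma \ref{le:inner}: making both tails small}

The next lemma is the key step for the lower bound on the range. It starts from greedy matching, as in Glover (1967), and then shows that the unmatched mass can be divided between the two tails in any proportion allowed by $A$ and $B$.

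\begin{lemma}\label{le:inner}
If $A\le\ell$, $B\le h$ and $T\le\ell+h$, then some coupling has $\pr(\xi<\eta)\le\ell$ and $\pr(\xi>\eta+w)\le h$.
\end{lemma}

\begin{proof}
Both events are open. By Lemma \ref{le:disc} and passage to the limit, we may assume finite supports.

\emph{The scan.} Let $x$ and $y$ be the smallest values of $\xi$ and $\eta$ that still have unused mass, taking the value $\infty$ if there is none. Until both are infinite, repeat the following.
\begin{itemize}
\item If $y\le x\le y+w$, match as much unused mass at $x$ and $y$ as possible.
\item If $x<y$, set aside the unused mass at $x$. Call this a $\xi$-step.
\item If $x>y+w$, set aside the unused mass at $y$. Call this an $\eta$-step.
\end{itemize}
Each step exhausts a support point, so the scan terminates. Since $x$ and $y$ never decrease, a $\xi$-step at $x$ and an $\eta$-step at $y$ satisfy
\begin{equation}\label{eq:order}
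x<y\ \text{ if the $\xi$-step comes first},\qquad x>y+w\ \text{ if the $\eta$-step comes first}.
\end{equation}

\emph{The mass set aside.} Let $u$ and $v$ be the masses of $\xi$ and $\eta$ set aside so far, and let $d=u-v$. Matching uses equal masses, so $d$ is also the total used mass of $\xi$ minus that of $\eta$. Thus $d$ starts and ends at zero, and $u$ and $v$ end at a common value $t$.

Just after a $\xi$-step at $x$, the used mass of $\xi$ is $F(x)$, and that of $\eta$ is at least $G(x)$. Just after an $\eta$-step at $y$, the used mass of $\eta$ is $G(y)$, and that of $\xi$ is at least $F(y+w)$. In these two cases, respectively,
\begin{equation}\label{eq:d}
d\le F(x)-G(x),\qquad -d\le G(y)-F(y+w).
\end{equation}
Let $d_+$ and $d_-$ be the maxima of $d$ and $-d$ during the scan. Then $d_+\le A$ and $d_-\le B$. The total increase and the total decrease of $d$ both equal $t$, and $d$ travels from one extreme to the other. Hence $d_++d_-\le t$.

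Divide the $\eta$-steps into maximal runs not interrupted by a $\xi$-step. Let $z_j$ be the location of the last step in run $j$. Let $y_j$ be the location of the last $\xi$-step before that run, with $y_1=-\infty$ if there is none. By \eqref{eq:order}, these points form a chain. The mass set aside in run $j$ is the decrease of $d$ during the run. By \eqref{eq:d}, it is at most $F(y_j)-G(y_j)+G(z_j)-F(z_j+w)$. Summing gives $t\le T$.

\emph{Pairing the remainder.} We have shown that $d_+\le\ell$, $d_-\le h$ and $d_++d_-\le t\le\ell+h$. We can therefore choose $s$ with
\[
\max(d_+,\,t-h)\le s\le\min(\ell,\,t-d_-).
\]
Index the mass set aside from each variable by $(0,t]$, in the order in which it was set aside. Pair index $q$ of $\eta$ with index $p$ of $\xi$, where $p=q+s$ if $q\le t-s$, and $p=q+s-t$ otherwise.

Suppose $q\le t-s$. If index $p$ were set aside first, then just after that step we would have $u\ge p$ and $v<q$. This would give $d>s\ge d_+$, which is impossible. So the $\eta$-step comes first, and $\xi>\eta+w$ by \eqref{eq:order}.

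Suppose $q>t-s$. If index $q$ were set aside first, then just after that step we would have $v\ge q$ and $u<p$. This would give $-d>t-s\ge d_-$, which is impossible. So the $\xi$-step comes first, and $\xi<\eta$.

Together with the matched mass, this is a coupling with $\pr(\xi<\eta)=s\le\ell$ and $\pr(\xi>\eta+w)=t-s\le h$.
\end{proof}

\subsection{Lemma \ref{le:trade}: making one tail small and the other large}

\begin{lemma}\label{le:trade}
If $\ell\ge0$ and $S(\ell)<\infty$, then some coupling has $\pr(\xi<\eta)\le\ell$ and $\pr(\xi\ge\eta+w)\ge1-\ell-S(\ell)$.
\end{lemma}

\begin{proof}
The first event is open and the second is closed. It suffices to prove the claim for $(F_n,G_n,\ell+e_n)$ in Lemma \ref{le:disc} and pass to the limit, so we assume finite supports.

Put $c(z)=\ell+G(z)-F(z)$. Repeating an empty interval shows that $S(\ell)<\infty$ implies $c(z)\ge0$ for all $z$. Consider the linear program in variables $r(y)$ indexed by the support of $\eta$:
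\begin{equation}\label{eq:lp}
\max\sum_y r(y)\quad\text{subject to}\quad 0\le r(y)\le\pr(\eta=y),\qquad \sum_{z-w<y\le z}r(y)\le c(z)\quad(z\in\mathbb R).
\end{equation}
There are finitely many distinct constraints, and each involves a block of consecutive support points. A $0$--$1$ matrix whose rows have this form is totally unimodular, so the dual program has an integer optimal solution (Schrijver, 1986, Chapter 19). That solution gives positive weight to certain windows $(z_j-w,z_j]$, with $z_1<\cdots<z_k$, and to every support point outside them. All dual costs are nonnegative, so the value of \eqref{eq:lp} is at least
\[
\sum_j c(z_j)+\pr\Big\{\eta\notin\bigcup_j(z_j-w,z_j]\Big\}.
\]
Let $y_1=z_1-w$ and $y_j=\max(z_j-w,z_{j-1})$ for $j>1$. The intervals $(y_j,z_j]$ form a short chain with the same union as the windows. The last display therefore equals
\[
\sum_jc(z_j)+1-\sum_j\{G(z_j)-G(y_j)\}=1-\sum_j\{F(z_j)-G(y_j)-\ell\}\ge1-S(\ell).
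\]

Take an optimal $r$, and a binary variable $\kappa$ with $\pr(\eta=y,\kappa=1)=r(y)$. Then $\pr(\kappa=1)\ge1-S(\ell)$. The variable $\eta'=\eta+w\kappa$ satisfies
\[
\pr(\eta'\le z)=G(z)-\sum_{z-w<y\le z}r(y)\ge F(z)-\ell.
\]
By Lemma \ref{le:shift}(a), we can couple $\xi$ with $\eta'$ so that $\pr(\xi<\eta')\le\ell$. Draw $(\eta,\kappa)$ from its conditional law given $\eta'$. Since $\eta\le\eta'$, we obtain $\pr(\xi<\eta)\le\ell$. Moreover,
\[
\pr(\xi\ge\eta+w)\ge\pr(\kappa=1)-\pr(\xi<\eta')\ge1-S(\ell)-\ell.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Write $\ell=\alpha$, $m=\beta-\alpha$ and $h=1-\beta$.

\subsection{Step 1: Necessity}

For any coupling,
\begin{equation}\label{eq:basic}
A(c)\le\pr(\tau<c),\qquad B(c)\le\pr(\tau>c),\qquad T(a,b)\le\pr(\tau\notin[a,b]).
\end{equation}
The first inequality holds because $Y(1)\le y+c$ and $Y(0)>y$ imply $\tau<c$, and the second is symmetric. For the third, the sum in $T$ is the expectation of
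\[
\sum_j\{\one(y_j<\eta\le z_j)-\one(y_j<\xi\le z_j+w)\}.
\]
This is at most one because the intervals are disjoint, and at most zero when $\eta\le\xi\le\eta+w$.

Now suppose $(\ell,h)\in\Pi$, with events $L,M,H$ as in \eqref{eq:labels}. Then \eqref{eq:basic} gives $T\le\ell+h=1-m$. For a short chain of $k$ intervals, let $I_j=\one(\xi\le z_j)-\one(\eta\le y_j)$. We have $I_j\le1$, with equality only if $\xi\le z_j$ and $\eta>y_j$.
\begin{itemize}
\item On $H$, equality would give $\xi\ge\eta+w>y_j+w\ge z_j$, a contradiction. So $\sum_jI_j\le0$.
\item On $M$, equality gives $y_j<\eta\le\xi\le z_j$, which holds for at most one $j$. So $\sum_jI_j\le1$.
\item On $L$, we have $\sum_jI_j\le k$.
\end{itemize}
Taking expectations gives $\sum_j\{F(z_j)-G(y_j)\}\le k\ell+m$, that is, $S_+\le m$. By symmetry, $S_-\le m$.

\subsection{Step 2: Sufficiency}

Assume \eqref{eq:main}, so that \eqref{eq:makarov} also holds. We find a point $(\ell',h')\in\Pi$ in each of the four closed quadrants centered at $(\ell,h)$.

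\begin{enumerate}
\item[(I)] $\ell'\le\ell$ and $h'\le h$. Lemma \ref{le:inner} applies because $A(a)\le\ell$, $B(b)\le h$ and $T\le\ell+h$. Take $L=\{\tau<a\}$ and $H=\{\tau>b\}$.

\item[(II)] $\ell'\le\ell$ and $h'\ge h$. Since $S(\ell)\le m$, Lemma \ref{le:trade} gives a coupling with $\pr(\tau<a)\le\ell$ and $\pr(\tau\ge b)\ge1-\ell-m=h$. Take $L=\{\tau<a\}$ and $H=\{\tau\ge b\}$.

\item[(III)] $\ell'\ge\ell$ and $h'\le h$. Apply (II) with the arms exchanged, using $S_-\le m$.

\item[(IV)] $\ell'\ge\ell$ and $h'\ge h$. Lemma \ref{le:shift}(b) applies because $B(a)\le1-\ell$ and $A(b)\le1-h$. Put its two events in $L$ and $H$. Assign the remaining units to $L$, $M$ or $H$ according as $\tau<a$, $a\le\tau\le b$ or $\tau>b$.
\end{enumerate}

Suppose $(\ell,h)\notin\Pi$. Since $\Pi$ is compact and convex, there are $\lambda_1$ and $\lambda_2$ such that
\[
\lambda_1(\ell'-\ell)+\lambda_2(h'-h)<0\qquad\text{for all }(\ell',h')\in\Pi.
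\]
The point in the quadrant given by the signs of $\lambda_1$ and $\lambda_2$ violates this inequality. Hence $(\ell,h)\in\Pi$, and $(a,b)\in\mathcal Q$. \qed

\section{Proofs of the remaining results}\label{sec:others}

\subsection{Proof of Corollary \ref{cor:cdf}}

By Theorem \ref{thm:main}, $\mathcal P=\{(\ell,1-h):(\ell,h)\in\Pi\}$. This set is closed and contains every possible value of $\{\pr(\tau\le a),\pr(\tau\le b)\}$. If $\tau$ cannot equal $a$ or $b$, then $L=\{\tau\le a\}$ and $H=\{\tau>b\}$, which proves the claim for finite supports.

Suppose one marginal is continuous, and take a coupling satisfying \eqref{eq:labels}. If $M\cap\{\tau=a\}$ has positive probability, the conditional law of $Y(0)$ on it has no atoms, so its quantile function $Q$ is strictly increasing. On this event, replace the coupling by
\[
Y(0)=Q(U),\qquad Y(1)=a+Q\{(U+s)\bmod1\}.
\]
The marginals are unchanged. We have $\tau>a$ when $U<1-s$, and $\tau\to a$ almost surely as $s\downarrow0$. Hence the conditional probability of $a<\tau\le b$ tends to one. The same modification on $H\cap\{\tau=b\}$ makes the conditional probability of $\tau>b$ tend to one. Therefore $\{\pr(\tau\le a),\pr(\tau\le b)\}\to(\ell,1-h)$. \qed

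\subsection{Proof of Theorem \ref{thm:range}}

The function $A(c)=\sup_x\{F_1(x)-F_0(x-c)\}$ is nondecreasing and left-continuous, and it tends to one as $c\to\infty$. Similarly, $B$ is nonincreasing and right-continuous, and it tends to one as $c\to-\infty$. Together with \eqref{eq:basic}, this shows that $q_p^L$ and $q_p^U$ are well defined and that every $p$-quantile lies between them. Hence $\mathcal Q$ is bounded. It is closed by Section \ref{sec:overview}.

\emph{Lower endpoint.} By \eqref{eq:basic}, every point of $\mathcal Q$ satisfies the constraints in \eqref{eq:rhoL}. Conversely, if $(a,b)$ satisfies them, Lemma \ref{le:inner} gives a coupling with $\pr(\tau<a)\le\alpha$ and $\pr(\tau>b)\le1-\beta$. Its largest $\alpha$-quantile is at least $a$, and its smallest $\beta$-quantile is at most $b$. These two quantiles are ordered because $\alpha<\beta$, so they form a point of $\mathcal Q$ whose range is at most $b-a$. The minimum in \eqref{eq:rhoL} therefore exists and equals the minimum over $\mathcal Q$.

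\emph{Upper endpoint.} Every range is at most $q^U_\beta-q^L_\alpha$. Lemma \ref{le:shift}(b) gives a coupling with $\pr(\tau\le q^L_\alpha)\ge\alpha$ and $\pr(\tau\ge q^U_\beta)\ge1-\beta$. Its smallest $\alpha$-quantile is at most $q^L_\alpha$, and its largest $\beta$-quantile is at least $q^U_\beta$. So the bound is attained.

\emph{Intermediate values.} Let $\pi_0$ and $\pi_1$ be couplings attaining the two endpoints. Let $K$ be the set of $(\lambda,a,b)$ such that $0\le\lambda\le1$ and $(a,b)$ is a pair of $\alpha$- and $\beta$-quantiles under $(1-\lambda)\pi_0+\lambda\pi_1$. The set $K$ is compact, and its section at each $\lambda$ is a nonempty rectangle. A partition of $K$ into two nonempty closed sets would therefore project to such a partition of $[0,1]$. Thus $K$ is connected, and $b-a$ takes every intermediate value on it. \qed

\subsection{Proof of Corollary \ref{cor:crossing}}

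Let $D_c(y)=F_1(y+c)-F_0(y)$, with positive and negative parts $D_c^+$ and $D_c^-$. Since $D_c$ vanishes at $\pm\infty$ and has at most three monotone pieces, both parts are unimodal. For $a\le b$ we have $D_a\le D_b$, so $N=D_a^+-D_b^-$ satisfies $D_a\le N\le D_b$. For any chain,
\[
\sum_j\{D_a(y_j)-D_b(z_j)\}\le\sum_j\{N(y_j)-N(z_j)\}\le A(a)+B(b).
\]
The last step holds because the total decrease of $D_a^+$ is $A(a)$ and the total increase of $D_b^-$ is $B(b)$. The constraint on $T$ in \eqref{eq:rhoL} thus follows from the other two, which say that $a\le q^U_\alpha$ and $b\ge q^L_\beta$. \qed

\subsection{Proof of Theorem \ref{thm:cov}}

By right continuity, the suprema defining $A_{\bm x}$, $B_{\bm x}$ and $T_{\bm x}$ can be taken over rational points, so these are Borel functions of $\bm x$. Below we choose for each $\bm x$ a conditional coupling subject to Borel constraints. A Borel relation with nonempty sections has a universally measurable selection (Kechris, 1995, Theorem 18.1), so these choices define a joint law. The joint laws with the given marginals of $\{\bm X,Y(1)\}$ and $\{\bm X,Y(0)\}$ form a weakly compact convex set. As in the proof of Theorem \ref{thm:range}, the possible ranges form a compact interval. It remains to find its endpoints.

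\emph{Lower endpoint.} Averaging the conditional version of \eqref{eq:basic} shows that every quantile pair satisfies the constraints defining $\bar\rho_L$. Conversely, suppose $(a,b)$ satisfies them, and put
\[
\Delta_{\bm x}=T_{\bm x}(a,b)-A_{\bm x}(a)-B_{\bm x}(b).
\]
This is nonnegative. To see it, take any $y$ and $z$ in the suprema defining $A_{\bm x}(a)$ and $B_{\bm x}(b)$. Use the single interval $(y,z]$ if $y\le z$, and the two intervals $(-\infty,z]$ and $(y,\infty)$ otherwise.

The constraints say that $\alpha-\bar A(a)$ and $1-\beta-\bar B(b)$ are nonnegative, with sum at least $E(\Delta_{\bm X})$. Hence there is $\theta\in[0,1]$ such that
\[
\ell_{\bm x}=A_{\bm x}(a)+\theta\Delta_{\bm x},\qquad h_{\bm x}=B_{\bm x}(b)+(1-\theta)\Delta_{\bm x}
\]
have means at most $\alpha$ and $1-\beta$. Applying Lemma \ref{le:inner} for each $\bm x$ gives a joint law with $\pr(\tau<a)\le\alpha$ and $\pr(\tau>b)\le1-\beta$. It has an interquantile range at most $b-a$.

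\emph{Upper endpoint.} By \eqref{eq:basic},
\[
A_{\bm x}(b)+B_{\bm x}(a)-1\le\pr(\tau<b\mid\bm x)+\pr(\tau>a\mid\bm x)-1\le\pr(a<\tau<b\mid\bm x).
\]
For a quantile pair, $\pr(a<\tau<b)\le\beta-\alpha$. Averaging therefore shows that every quantile pair satisfies the constraints defining $\bar\rho_U$. Conversely, suppose $(a,b)$ satisfies them, and put $\Omega_{\bm x}=\max\{0,1-A_{\bm x}(b)-B_{\bm x}(a)\}$. For $\theta\in[0,1]$, let
\[
\ell_{\bm x}=1-B_{\bm x}(a)-\theta\Omega_{\bm x},\qquad h_{\bm x}=1-A_{\bm x}(b)-(1-\theta)\Omega_{\bm x}.
\]
These are nonnegative, and their sum is $1-\max\{0,A_{\bm x}(b)+B_{\bm x}(a)-1\}\le1$. The constraints say that $1-\bar B(a)-\alpha$ and $\beta-\bar A(b)$ are nonnegative, with sum at least $E(\Omega_{\bm X})$. So we can choose $\theta$ with $E(\ell_{\bm X})\ge\alpha$ and $E(h_{\bm X})\ge1-\beta$. Applying Lemma \ref{le:shift}(b) for each $\bm x$ gives a joint law with $\pr(\tau\le a)\ge\alpha$ and $\pr(\tau\ge b)\ge1-\beta$. It has an interquantile range at least $b-a$. \qed

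\subsection{Proof of Proposition \ref{prop:ci}}

For a sample of size $n$, the empirical distribution function satisfies $\pr(\|\widehat F-F\|_\infty>s)\le2\exp(-2ns^2)$ (Massart, 1990). Hence, with probability at least $1-\delta$,
\begin{equation}\label{eq:dkw}
\|\widehat F_1-F_1\|_\infty+\|\widehat F_0-F_0\|_\infty\le\epsilon.
\end{equation}
On this event, $\widehat A\le A$, $\widehat B\le B$ and $\widehat T\le T$. The estimated constraints are thus weaker than the true ones, so $\widehat\rho_L\le\rho_L$ and $\widehat\rho_U\ge\rho_U$.

For convergence, it suffices to consider a deterministic sequence satisfying \eqref{eq:dkw} with $\epsilon\to0$. Then $\widehat A\to A$ and $\widehat B\to B$ uniformly. If $c>q^U_\beta$, then $A(c)>\beta$, so eventually $\widehat q^U_\beta\le c$. The same argument applies to $\widehat q^L_\alpha$, and gives $\limsup\widehat\rho_U\le\rho_U$.

Suppose that, for some $s>0$, a subsequence has pairs $(a_n,b_n)$ satisfying the estimated constraints with $0\le b_n-a_n\le\rho_L-s$. The constraints on $\widehat A$ and $\widehat B$ bound $a_n$ above and $b_n$ below, so we may assume $(a_n,b_n)\to(a,b)$. Fix $a'<a$ and $b'>b$. By monotonicity, $A(a')\le\alpha$ and $B(b')\le1-\beta$.

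For a fixed chain of $k$ intervals and large $n$, its sum in $T(a',b')$ is at most $\widehat T(a_n,b_n)+4k\epsilon$. Letting $n\to\infty$ and then taking the supremum over chains gives $T(a',b')\le\alpha+1-\beta$. Thus $\rho_L\le b'-a'$. Letting $(a',b')\to(a,b)$ gives $\rho_L\le\rho_L-s$, a contradiction. Hence $\liminf\widehat\rho_L\ge\rho_L$. \qed

\end{document}
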